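# A short proof of the classification of the largest sets of non-opposite chambers in polar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Beule, Heering, Mattheus and Metsch proved that in a finite classical polar space of rank $n\ge3$ and type $e\ge1$ over $\mathbb F_q$, with $q$ large in terms of $n$, every largest set of pairwise non-opposite chambers comes from a set of points or a set of generators. We give a short proof that uses only linear algebra and textbook facts about buildings. With one standard connectivity lemma, the proof works for all $(e,q)\ne(1,2)$. For $(e,q)=(1,2)$ we show that the statement is false in every rank.

## 1. Introduction

Let $\mathrm{PS}(n,e,q)$ be a finite classical polar space of rank $n\ge3$ over $\mathbb F_q$. An *$s$-space* is a totally isotropic (or totally singular) subspace of vector dimension $s$. *Points* are $1$-spaces and *generators* are $n$-spaces. Every $(n-1)$-space lies in $q^e+1$ generators.

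Two $s$-spaces $S,S'$ are *opposite* if $S^\perp\cap S'=0$. A *chamber* is a chain $C=(C_1\subset\dots\subset C_n)$ in which $C_s$ is an $s$-space. Chambers $C,D$ are *opposite* if $C_s$ and $D_s$ are opposite for all $s$.

An *EKR-set* of chambers or of $s$-spaces is a set with no two opposite members. The *blow-up* of a set $\mathcal S$ of $s$-spaces is $\{C: C_s\in\mathcal S\}$. The blow-up of an EKR-set is again an EKR-set.

**Theorem 1.** *Let $n\ge3$, $e\ge1$ and $(e,q)\ne(1,2)$. Every maximum EKR-set of chambers of $\mathrm{PS}(n,e,q)$ is the blow-up of a maximum EKR-set of points or of generators.*

### Previous results

Building on Brouwer [3], De Beule, Mattheus and Metsch [6, Theorem 3.15] used the characters of the Iwahori–Hecke algebra to show that, for $e\ge1$, an EKR-set contains at most a proportion $1/(q^{n+e-1}+1)$ of all chambers. They studied the corresponding eigenspace in [7]. Maximum EKR-sets of generators are treated by Pepe, Storme and Vanhove [14]. The analogous problem for chambers of even-dimensional vector spaces was solved for large $q$ by Heering, Lansdown and Metsch [10].

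For $q$ sufficiently large in terms of $n$, Theorem 1 is the main theorem of De Beule, Heering, Mattheus and Metsch [5, Theorem 1.4]. Theirs is the only proof we know of. It starts from the bound of [6], and uses antidesigns and asymptotic estimates for "heavy" and "light" subspaces to reduce to blow-ups of $s$-spaces. It excludes $2<s<n$ by an iterated sequence of weight estimates, with a case distinction on the underlying form. For $s=2$ it invokes a separate theorem of Metsch [11].

### What is new

Section 3 is a complete new proof of [5, Theorem 1.4]. It has three steps.

1. A dimension count finds the least eigenvalue of the opposition graph. The same count shows that every eigenfunction for it has the form $h_1(C_1)+\dots+h_n(C_n)$.
2. The complement of a maximum EKR-set is connected. This forces the set to be a level set of a single $h_s$.
3. A congruence modulo $(q^s-1)/(q-1)$ excludes all $1<s<n$ at once.

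We use no character theory and no earlier Erdős–Ko–Rado result. In particular, the bound of [6] is reproved along the way.

Sections 4 and 5 go beyond [5] and are not needed for its main theorem. Section 4 replaces "$q$ large" by $(e,q)\ne(1,2)$ and shows that this condition is necessary. Section 5 treats partial flags, and the case $e=1/2$ with $n$ even.

## 2. Standard facts

Put
$$[i]=\frac{q^i-1}{q-1},\qquad q_1=\dots=q_{n-1}=q,\qquad q_n=q^e,\qquad k=q_1\cdots q_n=q^{n+e-1}.$$
The *density* of a set of chambers or $s$-spaces is its proportion among all such objects.

An *$i$-panel* consists of the $q_i+1$ chambers that agree with a given chamber except possibly in the $i$-space. Distinct chambers in an $i$-panel are *$i$-adjacent*. A *gallery* of type $(i_1,\dots,i_l)$ is a walk whose $j$-th step is an $i_j$-adjacency. A set of chambers is *connected* if any two of its members are joined by a gallery inside it.

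We use the following textbook facts; see [1] and [4, §9.4].

**(F1)** There are $[n](k+1)$ points and $N=\prod_{i=1}^n[i](q^{i+e-1}+1)$ chambers. The automorphism group is transitive on chambers, so blowing up preserves density. Opposite $s$-spaces extend to opposite chambers.

**(F2)** The set of all chambers is connected. Two chambers with the same $s$-space are joined by a gallery with no step of type $s$.

**(F3)** The chambers form a building whose Weyl group $W=\langle r_1,\dots,r_n\rangle$ has type $B_n$. Let $\delta$ be its Weyl distance. If $w=r_{i_1}\cdots r_{i_l}$ is a reduced word, then $\delta(C,D)=w$ if and only if there is a gallery of type $(i_1,\dots,i_l)$ from $C$ to $D$. This gallery is unique.

**(F4)** Chambers $C,D$ are opposite if and only if $\delta(C,D)$ is the longest element $w_0$. This element is a central involution, with reduced word $(r_1\cdots r_n)^n$.

**(F5)** A chamber opposite to one chamber of a panel is opposite to all but exactly one of them.

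Consider real functions on the set of chambers, with $\langle g,h\rangle$ the mean of $gh$. Let $(T_wh)(C)$ be the mean of $h$ over $\{D:\delta(C,D)=w\}$, and write $T_i=T_{r_i}$ and $A=T_{w_0}$. Thus $T_i$ averages over $i$-adjacent chambers, and $A$ averages over opposite chambers.

The operator $T_w$ is symmetric when $w$ is an involution. The eigenvalues of $T_i$ are $1$ and $-1/q_i$, and $T_ih=h$ means that $h$ is constant on $i$-panels.

By (F3), $T_w=T_{i_1}\cdots T_{i_l}$ for every reduced word for $w$. For $w=r_iw_0=w_0r_i$ this gives $A=T_iT_w=T_wT_i$. Hence
$$A=(T_1\cdots T_n)^n,\qquad AT_i=T_iA. \tag{1}$$

It also follows that $T_1,\dots,T_{n-1}$ satisfy the relations of the braid group on $n$ strands. The relation $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ shows that they are conjugate in the group they generate. The classical identity "the full twist is the square of the half twist" [8] reads $(T_1\cdots T_{n-1})^n=T_v^2$, where $v$ is the longest element of $\langle r_1,\dots,r_{n-1}\rangle$. Since $v$ is an involution,
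$$(T_1\cdots T_{n-1})^n\ \text{ is positive semidefinite.} \tag{2}$$

## 3. The proof

Throughout this section $e\ge1$.

### Step 1: the least eigenvalue and its eigenspace

Let $E=\ker(A+k^{-1}I)$. Let $E_s$ be the space of functions in $E$ whose value at $C$ depends only on $C_s$.

Computing eigenvalues of $A$ by taking determinants is an idea of Springer; see [9, §9.2] and [3]. We combine it with two rank inequalities, which take the place of character values.

**Lemma 2.** *Every eigenvalue of $A$ is at least $-1/k$. Moreover,*
$$E=E_1\oplus\dots\oplus E_n\qquad\text{and}\qquad \dim E_1=\dots=\dim E_{n-1}.$$

*Proof.* Let $\theta<0$ be an eigenvalue of $A$, with eigenspace $V$ of dimension $m$. By (1), each $T_i$ preserves $V$, and we restrict all operators to $V$. Let $d_i=\dim(T_i-I)V$, which is the multiplicity of $-1/q_i$ as an eigenvalue of $T_i$ on $V$. By conjugacy, $d_1=\dots=d_{n-1}$.

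Consider the map
$$\Phi:V\to\bigoplus_{i=1}^n(T_i-I)V,\qquad h\mapsto\big((T_i-I)h\big)_{i=1}^n .$$
A function in its kernel is constant by (F2), and hence zero because $A$ fixes constants. So $\Phi$ is injective, and
$$d_1+\dots+d_n\ge m. \tag{3}$$

In the product $(T_1\cdots T_n)^n=\theta I$, replace the $n$ factors $T_n$ by $I$, one at a time. Each replacement changes the product by an operator of rank at most $d_n$. So $(T_1\cdots T_{n-1})^n-\theta I$ has rank at most $nd_n$. By (2) it is positive definite, and therefore
$$nd_n\ge m. \tag{4}$$

Taking determinants in (1) gives $|\theta|^m=\prod_i q_i^{-nd_i}$. By (3) and (4),
$$m\log_q\frac1{|\theta|}=n(d_1+\dots+d_n)+(e-1)\,nd_n\ \ge\ (n+e-1)\,m .$$
Thus $|\theta|\le1/k$.

If $\theta=-1/k$, then equality holds in (3), so $\Phi$ is bijective. The preimage of the $s$-th summand consists of the functions in $E$ fixed by all $T_i$ with $i\ne s$. By (F2) this is $E_s$. Hence $E=\bigoplus_s E_s$ and $\dim E_s=d_s$. ∎

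From now on $F$ is a maximum EKR-set of chambers, $f$ is its characteristic function, and $\mu$ is its density. We apply Hoffman's ratio argument. As $f-\mu$ is orthogonal to the constants and has squared norm $\mu(1-\mu)$, Lemma 2 gives
$$0=\langle f,Af\rangle=\mu^2+\langle f-\mu,A(f-\mu)\rangle\ \ge\ \mu^2-\frac{\mu(1-\mu)}k .$$
So $\mu\le1/(k+1)$, with equality only if $f-\mu\in E$. The $[n]$ points of a generator form an EKR-set, and its blow-up has density $1/(k+1)$ by (F1). Equality therefore holds, and
$$\mu=\frac1{k+1},\qquad f=\mu+h_1+\dots+h_n\quad\text{with } h_s\in E_s. \tag{5}$$

### Step 2: $F$ is a blow-up

**Lemma 3.** *A panel that is not contained in $F$ contains at most one chamber of $F$.*

*Proof.* Take a chamber of the panel outside $F$. By maximality it is opposite to some $B\in F$. By (F5), all but one of the chambers of the panel are opposite to $B$, and these lie outside $F$. ∎

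**Lemma 4.** *If $q$ is large in terms of $n$, then the complement of $F$ is connected.*

*Proof.* Starting from a chamber outside $F$, form galleries that avoid $F$ and have type $(1,\dots,n)$ repeated $n$ times. By Lemma 3 there are at least $q_i-1$ choices at each step of type $i$. By (F3) and (F4), different galleries end in different chambers. So every component of the complement has at least $\prod_i(q_i-1)^n$ chambers.

As $q\to\infty$, both this number and $N$ are $(1+o(1))k^n$. For large $q$ there is thus no room for two components. ∎

This is the only place where we use that $q$ is large.

**Lemma 5.** *If the complement of $F$ is connected, then $F$ is the blow-up of a set of $s$-spaces for some $s$.*

*Proof.* Let $C,D\notin F$ be $i$-adjacent. Then $h_j(C)=h_j(D)$ for all $j\ne i$. Since $f(C)=f(D)$, equation (5) gives $h_i(C)=h_i(D)$ as well. By connectivity, every $h_j$ is constant outside $F$.

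As $f$ is not constant, some $h_s$ is nonzero. Let $c$ be its value outside $F$. If $B\in F$, then all chambers opposite to $B$ lie outside $F$, so
$$h_s(B)=-k\,(Ah_s)(B)=-kc .$$
Hence $c\ne0$ and $F=\{C:h_s(C)=-kc\}$. This condition depends only on $C_s$. ∎

### Step 3: only points and generators occur

**Lemma 6.** *If $F$ is the blow-up of a set $\mathcal S$ of $s$-spaces, then $s\in\{1,n\}$.*

*Proof.* Suppose that $1<s<n$. We identify functions on $j$-spaces with functions of chambers that depend only on $C_j$. For a function $\gamma$ on points, define a function on $s$-spaces by
$$\hat\gamma(S)=\sum_{P\subset S}\gamma(P).$$

Let $U$ be an $(s+1)$-space. A point of $U$ lies in $[s]$ hyperplanes of $U$, and two distinct points lie in $[s-1]$. Since $[s]-[s-1]=q^{s-1}$, every point $P\subset U$ satisfies
$$q^{s-1}[s]\,\gamma(P)=[s]\sum_{S:\,P\subset S\subset U}\hat\gamma(S)\;-\;[s-1]\sum_{S\subset U}\hat\gamma(S). \tag{6}$$
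So the values of $\hat\gamma$ on the hyperplanes of $U$ determine $\gamma$ on $U$. In particular, $\gamma\mapsto\hat\gamma$ is injective.

*(a) We have $f=\hat\gamma$ for some $\gamma$.*

For $1\le j<n$, the value $(T_j\cdots T_1\gamma)(C)$ is the mean of $\gamma$ over the $q^j$ points of $C_{j+1}\setminus C_j$. This follows by induction on $j$, with $C_0=0$: these points are partitioned by the sets $C_j'\setminus C_{j-1}$, where $C'$ runs over the $q$ chambers $j$-adjacent to $C$. Therefore
$$\hat\gamma=\big(I+qT_1+q^2T_2T_1+\dots+q^{s-1}T_{s-1}\cdots T_1\big)\gamma .$$
By (1), $\gamma\mapsto\hat\gamma$ maps $E_1$ into $E_s$. It is injective, and $\dim E_1=\dim E_s$ by Lemma 2, so it maps $E_1$ onto $E_s$. Its image also contains the constants. As $f-\mu\in E_s$, this proves (a). We fix this $\gamma$.

*(b) For every $(s+1)$-space $U$, the number $x(U)$ of members of $\mathcal S$ in $U$ is divisible by $[s]$.*

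Both sums in (6) are now integers, and the second is $x(U)$. Multiply (6) by $q$ and use $q[s-1]=[s]-1$. This shows that $q^s[s]\gamma(P)$ is an integer, and that
$$x(U)\equiv q^s[s]\,\gamma(P)\pmod{[s]}\qquad\text{for every point }P\subset U.$$
So $x(U)\equiv x(U')$ whenever $U$ and $U'$ share a point. The $(s+1)$-spaces of adjacent chambers share a point, so by (F2) all the numbers $x(U)$ are congruent modulo $[s]$.

By (5) their mean is $[s+1]/(k+1)$. This is less than $1$, because $[s+1]\le[n]<k$. Hence one of them is $0$, which proves (b).

*(c) On every $(s+1)$-space $U$, the function $\gamma$ is zero or the characteristic function of one point.*

By Lemma 3, if two hyperplanes $S\ne S'$ of $U$ belong to $\mathcal S$, then so do all hyperplanes of $U$ through $S\cap S'$. Thus the members of $\mathcal S$ in $U$ form a subspace of the dual projective space of $U$. So $x(U)=[r]$, where $0\le r\le s+1$ is the vector dimension of this subspace.

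We have $0<[r]<[s]$ for $0<r<s$. We also have $[s+1]\equiv1\pmod{[s]}$, and $[s]>1$. So (b) forces $r=0$ or $r=s$. In the first case $U$ contains no member of $\mathcal S$. In the second, the members of $\mathcal S$ in $U$ are exactly the hyperplanes of $U$ through one point. Since $\hat\gamma$ determines $\gamma$ on $U$, this proves (c).

By (c), $\gamma$ is the characteristic function of a set $X$ of points, with at most one point in each $(s+1)$-space. Two collinear points lie in a common $(s+1)$-space, so the points of $X$ are pairwise opposite. Taking means in $f=\hat\gamma$ gives
$$\frac1{k+1}=\frac{[s]\,|X|}{[n](k+1)},$$
so $|X|=[n]/[s]>1$.

Choose two points of $X$ and extend them to opposite chambers. Both chambers lie in $F$, because $f(C)$ is the number of points of $X$ in $C_s$. This is a contradiction. ∎

**Proof of Theorem 1 for large $q$.** By Lemmas 4, 5 and 6, $F$ is the blow-up of a set $\mathcal S$ of points or of generators. Opposite members of $\mathcal S$ would extend to opposite chambers of $F$, so $\mathcal S$ is an EKR-set. It is maximum, because a larger one would have a larger blow-up. ∎

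This completes the proof of [5, Theorem 1.4].

## 4. Small fields

To prove Theorem 1 in full, it suffices to prove the conclusion of Lemma 4 for all $(e,q)\ne(1,2)$.

Let $\mathrm{Opp}(B)$ be the set of chambers opposite to $B$. The next lemma is known. Part (a) is standard. Part (b) is due to Brouwer [2] in rank two, and the reduction to rank two is due to Mühlherr and Ronan [13, Theorem 1.5]. We include the arguments for completeness.

Write $d$ for gallery distance. A *residue of rank two* is the set of chambers obtained from one chamber by varying its subspaces of two given dimensions. We use the following standard facts [1].

- *Gate property.* If $R$ is a panel or a residue of rank two, and $B$ is a chamber, then there is a chamber $B_R\in R$ with $d(B,C)=d(B,B_R)+d(B_R,C)$ for all $C\in R$.
- In $R$, or in the whole building, a chamber that is not farthest from $B$ has a neighbour there that is farther from $B$.
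- The chambers of the building farthest from $B$ are those of $\mathrm{Opp}(B)$.

**Lemma 7.**
(a) *For any chambers $B,B'$, the sets $\mathrm{Opp}(B)$ and $\mathrm{Opp}(B')$ intersect.*
(b) *If $(e,q)\ne(1,2)$, then $\mathrm{Opp}(B)$ is connected.*

*Proof.* (a) Choose $C\in\mathrm{Opp}(B)$ as far from $B'$ as possible. If $C\notin\mathrm{Opp}(B')$, then $C$ has a neighbour farther from $B'$. By the gate property, all other chambers of their common panel are farther from $B'$ than $C$ is. There are at least two of them, so by (F5) one lies in $\mathrm{Opp}(B)$. This contradicts the choice of $C$.

(b) Let $R$ be a residue of rank two, for the dimensions $i$ and $j$. Let $R^*$ be the set of its chambers farthest from $B$, or equivalently from $B_R$. We first show that $R^*$ is connected.

View $R$ as the edge set of a bipartite graph $\Gamma$ whose vertices are the panels in $R$. Then $\Gamma$ is one of the following (see [4, §6.5]).

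| $\Gamma$ | diameter $g$ | second largest eigenvalue $\lambda$ |
|---|---|---|
| a complete bipartite graph | $2$ | $0$ |
| the incidence graph of a projective plane of order $q$ | $3$ | $\sqrt q$ |
| the incidence graph of a generalized quadrangle of order $(q,q^e)$ | $4$ | $\sqrt{q+q^e}$ |

The set $R^*$ is the edge set of the subgraph induced on the vertices at distance $g-1$ from the edge $B_R$. This subgraph is biregular with degrees $q_i$ and $q_j$, so each of its components has the eigenvalue $\sqrt{q_iq_j}$. If it had two components, interlacing would give $q_iq_j\le\lambda^2$. This is impossible in the first two cases. In the third it means $(q-1)(q^e-1)\le1$, that is, $(e,q)=(1,2)$. So $R^*$ is connected.

Now join two given chambers of $\mathrm{Opp}(B)$ by a gallery $C^0,\dots,C^l$. Choose it so that $\rho=\min_t d(B,C^t)$ is as large as possible and, subject to this, so that $\rho$ is attained as few times as possible.

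Suppose the gallery leaves $\mathrm{Opp}(B)$. Let $t$ be the first index at which $\rho$ is attained. Then $0<t<l$ and $d(B,C^{t-1})>\rho$. Take a residue $R$ of rank two containing $C^{t-1},C^t,C^{t+1}$.

From each of $C^{t-1}$ and $C^{t+1}$, walk inside $R$ to $R^*$, increasing the distance from $B$ at each step. Join the two endpoints inside $R^*$. This gives a gallery from $C^{t-1}$ to $C^{t+1}$ in which every term, except possibly the last, has distance more than $\rho$ from $B$. Using it in place of $C^{t-1},C^t,C^{t+1}$ contradicts the choice of the gallery. ∎

**Proof of Theorem 1.** Since $F$ is a maximal EKR-set, its complement is $\bigcup_{B\in F}\mathrm{Opp}(B)$. By Lemma 7 this is a union of pairwise intersecting connected sets, so it is connected. Lemmas 5 and 6 now apply as before. ∎

The excluded case is a true exception. The construction below also makes sense in rank two. That case is studied in [12], and we claim no novelty there.

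**Proposition 8.** *For every $n\ge3$, the polar space $\mathrm{PS}(n,1,2)$ has a maximum EKR-set of chambers that is not the blow-up of a set of $s$-spaces for any $s$.*

*Proof.* The symplectic and parabolic polar spaces over $\mathbb F_2$ are isomorphic, so we work in the quadric $Q(2n,2)$. Let $H$ be a hyperplane meeting it in a hyperbolic quadric $\mathrm{PS}(n,0,2)$. Each $(n-1)$-space in $H$ lies in three generators, exactly two of which are in $H$. Put
$$G=\{C:\ C_{n-1}\subset H,\ C_n\not\subset H\}.$$
Then $|G|$ is half the number of chambers in $H$. By (F1),
$$|G|=\frac12\prod_{i=1}^n[i](2^{i-1}+1)=\frac N{2^n+1}=\frac N{k+1}.$$

Suppose that $C,D\in G$ are opposite. Then $P=C_n\cap D_{n-1}^\perp$ is a point outside $C_{n-1}=C_n\cap H$. So $D_{n-1}+P$ is a generator through $D_{n-1}$ that is not in $H$, and it must be $D_n$. Thus $P\subset C_n\cap D_n$, a contradiction. Hence $G$ is an EKR-set, and it is maximum by (5).

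From any $C\in G$ we can leave $G$ by changing only $C_n$, and also by changing only $C_{n-1}$. So membership of $G$ is not determined by any single $C_s$. ∎

## 5. Two further consequences

For a nonempty set $J\subseteq\{1,\dots,n\}$, a *flag of type $J$* is a chain of subspaces whose set of dimensions is $J$. Two such flags are opposite if their subspaces of each dimension are. The following extends [5, Corollary 1.6 and Theorem 1.7] to small $q$.

**Corollary 9.** *Under the hypotheses of Theorem 1, let $F_J$ be an EKR-set of flags of type $J$ with density $1/(k+1)$. Then there is $s\in J\cap\{1,n\}$ such that $F_J$ consists of all flags of type $J$ whose $s$-space lies in a fixed maximum EKR-set of $s$-spaces. In particular, no such $F_J$ exists if $1,n\notin J$.*

*Proof.* The chambers extending members of $F_J$ form a maximum EKR-set. By Theorem 1, this set is the blow-up of a maximum EKR-set of $s$-spaces with $s\in\{1,n\}$. Its characteristic function is thus constant on $i$-panels for all $i\ne s$. If $s\notin J$, it would also be constant on $s$-panels, and hence constant by (F2). So $s\in J$, and the claim follows. ∎

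**Proposition 10.** *The conclusion of Theorem 1 also holds for $e=1/2$ and even $n\ge4$, for every square prime power $q$.*

*Proof.* Lemma 7 holds unchanged, since $q^e\ge2$ and $(q-1)(q^e-1)>1$. The inequality $[n]<k$ used in Lemma 6 remains true, since $q\ge4$ gives $[n]<q^n/(q-1)\le q^{n-1/2}$. The only other use of $e\ge1$ was in the last inequality in the proof of Lemma 2. We use the notation of that proof, and first show that $nd_1\ge m$.

The conditions
$$(T_i-I)h=0\quad(1\le i<n),\qquad (T_{n-1}-I)T_nh=0$$
define a subspace of $V$ of codimension at most $nd_1$. Let $h$ lie in it. Since $T_n$ commutes with $T_1,\dots,T_{n-2}$, the operators $T_1,\dots,T_{n-1}$ fix both $h$ and $T_nh$. The span of $h$ and $T_nh$ is $T_n$-invariant, so (1) gives $\theta h=Ah=T_n^{\,n}h$. As $n$ is even, $T_n^{\,n}$ is positive definite, and so $h=0$. This proves $nd_1\ge m$.

Together with (4), this gives
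$$m\log_q\frac1{|\theta|}=(n-1)\,nd_1+e\,nd_n\ \ge\ (n+e-1)\,m .$$
Equality forces $d_i=m/n$ for all $i$, and hence equality in (3). So Lemma 2 holds, and the rest of the proof of Theorem 1 applies. ∎
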